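\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Truthful Mechanisms for Non-quasi-linear Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents are quasi-linear, the VCG mechanism maximizes welfare in dominant strategies for arbitrary valuations. We ask what remains possible when each agent's way of trading off value against money is also private. We assume only that agents prefer more value to less and that willingness to pay is concave in value. Our objective is transferable welfare, the total willingness to pay for a possibly randomized allocation. We first show that the best approximation ratio of a universally truthful mechanism for $n$ agents is $\Theta(\log n/\log\log n)$. The mechanism that attains it also has an asymptotically optimal prior-free revenue guarantee. We then turn to agents who care only about their expected spending, as in online advertising, for whom a lottery over truthful mechanisms need not be truthful. We give a deterministic truthful $O(\log^5 n)$-approximation that covers convex costs of money, budgets, return-on-investment constraints and value maximizers at once. Neither mechanism needs a prior, a large market, or a bound on complementarities.
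\end{abstract}

\section{Introduction}

The general theory of truthful mechanisms rests on \emph{quasi-linear} utilities. If every dollar costs an agent the same amount of utility, then charging her the harm she does to others aligns her interests with theirs, whatever is being allocated. Many real buyers do not fit this description. They have budgets, return-on-investment (ROI) targets and other uses for their money, and the seller knows none of these.

\citet{BCHIL} studied agents with a convex cost for their expected payment. They proposed to measure efficiency by \emph{transferable welfare}, the total amount that the agents would be willing to pay for their allocations. For additive valuations they proved that every ROI-optimal equilibrium of the VCG mechanism attains half of the optimum. This guarantee has two limitations. The agents must find a full-information equilibrium, and the guarantee disappears when goods are complements (Example~\ref{ex:vcg}).

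This paper asks for a counterpart of VCG itself: a prior-free mechanism that works for arbitrary valuations, makes truthful reporting a dominant strategy, and approximates the optimal transferable welfare. For budget-constrained agents, \citet{DPL} asked whether combinatorial auctions admit such a mechanism.

Informally, our first main result determines the best possible guarantee for general preferences. An agent may rank pairs of value and payment in any way, provided that she likes value and that her willingness to pay is concave. We give a universally truthful mechanism that obtains an $\Omega(\log\log n/\log n)$ fraction of the optimal transferable welfare, and we show that this is tight even for one divisible good. The same mechanism collects an $\Omega(1/\log n)$ fraction of the optimum as revenue, up to an additive term for the largest agent. This is the best possible even for quasi-linear agents.

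The mechanism quotes a random price to half of the agents. Since an agent's price is fixed, her attitude to money affects only whether she accepts. We charge her for the harm she does by withholding part of her allocation. The other agents receive nothing and act as \emph{proxies}, steering the allocation toward high transferable welfare. If the paying agents crowd out the proxies, revenue is high. If they do not, each paying agent does nearly as well as she would have done as a proxy, over a wide range of prices.

One important subtlety is the role of randomization. In the model of Babaioff et al., costs and budgets apply to the expected payment, so a lottery over truthful mechanisms is generally not truthful (Example~\ref{ex:coins}). Random prices and random sampling cannot be used in the usual way. Our second main result is a \emph{deterministic} truthful $O(\log^5 n)$-approximation. It needs one more condition on preferences, which convex costs, budgets, ROI constraints and value maximizers all satisfy. The mechanism runs all outcomes of the coins side by side and lets each agent choose among them. A rule that dilutes her allocation keeps these choices jointly feasible, and a slightly concave objective ensures that agents still gain enough to take part.

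As in Babaioff et al., outcomes may be lotteries, which are valued in expectation. Like VCG, our mechanisms solve optimization problems exactly, and we make no claim about running time. Our welfare lower bound uses preferences outside the class covered by the second result. We leave open whether a deterministic mechanism can achieve a constant factor for convex costs and arbitrary valuations.

\subsection{Related Work}

For budget-constrained agents, transferable welfare is the liquid welfare of \citet{DPL}. \citet{LX15} give a truthful constant approximation for one divisible good with private budgets, and \citet{LX17} treat several goods in a large market. \citet{FLP} give an efficient truthful $O(\sqrt{\log m})$-approximation for $m$ indivisible goods and XOS bidders with budgets. Their benchmark does not allow lotteries, so it differs from ours. We are not aware of a published sub-polynomial guarantee for arbitrary valuations with private budgets. For general non-quasi-linear utilities, \citet{MMP} prove a dictatorship theorem for deterministic social choice. We avoid it by using lotteries and by excluding agents.

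Our work is also related to the literature on automated bidding. \citet{LXZ} study value maximizers with budget and ROI constraints. For additive valuations without a large market they obtain an $O(\sqrt n)$-approximation when only the ROI targets are private. \citet{LSW} study value maximizers who report their constraints, and \citet{Lv} give a truthful $2$-approximation for position auctions in which each bidder is privately a value maximizer or a utility maximizer. \citet{CKKLST} give equilibrium guarantees for a continuum of such types. In our mechanisms the valuation, the constraints and the objective are all private.

Perhaps closest in technique is the Partial Allocation mechanism of \citet{CGG}. It maximizes a weighted sum of logarithms of values and replaces VCG payments by discarded goods. Its weights are public and it uses no money. Lemma~\ref{lem:offer} is their argument with an option to stay out added. Random prices, unserved samples and a separate offer for a dominant bidder are standard tools of prior-free auction design \citep{GHKSW,DNS}. For quasi-linear combinatorial auctions, \citet{MV} obtain a logarithmic fraction of the welfare without the top bidder as revenue, and show that a logarithmic loss is necessary. Our revenue bound extends this type of guarantee to general preferences. Finally, our deterministic mechanism must leave surplus to the agents, which relates it to work on money burning with quasi-linear agents \citep{HR,Ezra}.

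\section{Model}

\paragraph{Problem Setting}
There are $n\ge2$ agents. An outcome is a vector $x=(x_1,\dots,x_n)$, where $x_i\in\reals_{\ge0}^{d_i}$ is the allocation of agent $i$. The set $X$ of feasible outcomes is nonempty, compact and convex. The seller can withhold service: if $x\in X$ and $\lambda\in[0,1]^n$, then $(\lambda_1x_1,\dots,\lambda_nx_n)\in X$. Agent $i$ has value $v_i(x)=\langle v_i,x_i\rangle$ for a private vector $v_i\ge0$. This covers the following problems, among others.
\begin{itemize}
\item \textbf{Combinatorial auctions with arbitrary valuations.} The vector $x_i$ lists the probability that agent $i$ receives each nonempty bundle.
\item \textbf{Additive valuations over divisible goods.} The vector $x_i$ lists her share of each good.
\item \textbf{Excludable public projects.} The vector $x_i$ lists the probability that each project is built and that she has access to it.
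\end{itemize}

\paragraph{Value for Money}
Agent $i$ has a private, complete and transitive preference $\succeq_i$ over pairs $(u,p)\in\reals_{\ge0}^2$ of a value and a payment. At a fixed payment she weakly prefers a higher value. A pair is \emph{acceptable} if $(u,p)\succeq_i(0,0)$. We assume that this happens exactly when $p\le W_i(u)$, where the \emph{willingness to pay} $W_i$ is continuous, concave, nondecreasing, and zero exactly at $u=0$. The \emph{transferable welfare} of $x$ is $\sum_iW_i(v_i(x))$, and $\OPT$ is its maximum over $X$.

For $p>0$ let $c_i(p)=\min\{u:W_i(u)\ge p\}$ be the least value for which she would pay $p$, with $c_i(p)=\infty$ if there is none. By concavity, $c_i(p)/p$ is nondecreasing and $W_i(\lambda u)\ge\lambda W_i(u)$ for $\lambda\in[0,1]$.

Our deterministic mechanism needs the following condition. It says that an agent who passes up a bargain does so only for something she would pay at least as much for as the bargain would have saved her.

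\begin{definition}
A preference is \emph{normal} if $(u,p)\succeq_i(u',p')\succeq_i(0,0)$ implies $W_i(u)\ge W_i(u')-p'$.
\end{definition}

\begin{example}[Convex costs]
In \citet{BCHIL} utility is $u-C(p)$, where $C$ is convex and strictly increasing, $C(0)=0$, and $C$ may be infinite beyond a budget. Here $c_i=C$. To check normality, let $w=W_i(u')\ge p'$. Then $u\ge u'-C(p')\ge C(w)-C(p')\ge C(w-p')$, so $W_i(u)\ge w-p'$.
\end{example}

\begin{example}[Automated bidders]
The agent maximizes $u-\sigma p$ subject to a budget $p\le B$ and an ROI constraint $u\ge\kappa p$, where $B,\kappa>0$ and $0\le\sigma\le\kappa$. The case $\sigma=0$ is a value maximizer. Here $W_i(u)=\min\{B,u/\kappa\}$, and normality follows from $u\ge u'-\sigma p'\ge u'-\kappa p'$.
\end{example}

\paragraph{Reports and Truthfulness}
Each agent reports a type $(v_i,\succeq_i)$. A \emph{deterministic} mechanism maps the reports to an outcome in $X$, which may itself be a lottery, and to nonnegative payments. It is \emph{truthful} if, whatever the others report, a truthful agent gets an acceptable pair that she weakly prefers to the result of any other report. A \emph{universally truthful} mechanism is a distribution over deterministic truthful mechanisms. One can think of its coins as being announced before bidding. A mechanism is a \emph{$\rho$-approximation} if its expected transferable welfare is at least $\OPT/\rho$ for every type profile.

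\subsection{Two Motivating Examples}

\begin{example}\label{ex:vcg}
There are two items. Agents $1$ and $2$ each want a different item, have value $2$, and are quasi-linear up to a budget of $\eps$. Agent $3$ is quasi-linear and has value $1$ for the pair. If all bid their values, VCG serves agents $1$ and $2$ for free. This is an ROI-optimal equilibrium, and its transferable welfare is $2\eps$ while $\OPT\ge1$.
\end{example}

\begin{example}\label{ex:coins}
One agent has value $10$ for an item and a budget of $1$ on her expected payment. A fair coin decides whether the item is offered at price $2$ or not offered. Both branches are truthful, and both give her nothing. By reporting a budget of $2$ she gets expected value $5$ for an expected payment of $1$.
\end{example}

When agents care only about overall expectations, a randomized mechanism is equivalent to the deterministic one that outputs its average. For such agents, deterministic truthfulness is therefore the relevant notion.

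\section{Truthful Offers}

Both of our mechanisms give each agent a menu that does not depend on her report, and choose from it optimally on her behalf. Truthfulness is then immediate. The difficulty is to make the choices of different agents jointly feasible.

\subsection{Scores and Partial Allocations}

Fix a set $N$ of agents and a scale $\gamma>0$, and write $u_j(x)=\gamma v_j(x)$. Give each $j\in N$ a continuous \emph{score} function $F_j:\reals_{\ge0}\to\reals_{\ge0}$. Let $x^*$ be the lexicographically smallest maximizer of $\sum_{j\in N}F_j(u_j(x))$ over $X$. For $i\in N$, the harm that outcome $x$ does to the others is
\[
H_i(x)=\max_{y\in X}\sum_{j\in N\setminus\{i\}}F_j(u_j(y))-\sum_{j\in N\setminus\{i\}}F_j(u_j(x))\ \ge0 .
\]
It does not depend on the type of $i$. An agent with \emph{weight} $\omega>0$ may choose any outcome $x$ and keep a fraction $e^{-H_i(x)/\omega}$ of her allocation. The best scaled value she can get is
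\[
V_i(\omega)=\max_{x\in X}\ e^{-H_i(x)/\omega}\,u_i(x).
\]
We write $\ln^+z=\max\{0,\ln z\}$.

\begin{lemma}\label{lem:offer}
Let $i\in N$ and $u^*=u_i(x^*)$.
\begin{enumerate}
\item[(a)] For every $\omega>0$ we have $V_i(\omega)\ge u^*e^{-F_i(u^*)/\omega}$.
\item[(b)] Suppose $F_i(u)=\omega\ln^+(u/\tau)$ with $\tau\in(0,\infty]$. If $u^*>\tau$ then $V_i(\omega)\ge\tau$. If $V_i(\omega)>\tau$ then $x^*$ attains the maximum that defines $V_i(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The outcome $x^*$ maximizes $F_i(u_i(x))-H_i(x)$. The maximum is nonnegative, because $H_i$ vanishes somewhere. Hence $H_i(x^*)\le F_i(u^*)$, which gives (a) and the first claim of (b). If $V_i(\omega)>\tau$, the maximum is at least $\omega\ln(V_i(\omega)/\tau)>0$. So $u^*>\tau$, and the maximum equals $\omega\ln\big(e^{-H_i(x^*)/\omega}u^*/\tau\big)$. Comparing the two expressions gives $e^{-H_i(x^*)/\omega}u^*\ge V_i(\omega)$.
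\end{proof}

\subsection{The Unit of Money}

We need a scale for prices that an agent cannot manipulate. Let $M_j=\max_{x\in X}W_j(v_j(x))$, and rank the agents by $M_j$, breaking ties by index. If $j$ is the highest-ranked agent other than $i$, then \emph{the market of $i$} consists of all agents except $j$, and money in that market is measured in units of $M_j$.\footnote{If this unit is zero, all agents other than $i$ have zero value for every outcome. Both mechanisms then offer $i$ any outcome for free, and an agent with zero value for every outcome is always given nothing. This is truthful and optimal, and the revenue benchmark below is nonpositive, so we assume from now on that all units are positive.} The menu of $i$ is computed in her market. Her \emph{solo offer} is half of her allocation in any outcome she chooses, at a price of $2$ units.

Call the highest-ranked agent the \emph{leader}, and write $M=\max_jM_j$. All other agents have the same market, which from now on we denote by $N$, and the same unit $M$. The leader has a market of her own. We give half of the supply to each of these two markets. Let $M'=\max_{j\in N}M_j$, and let $\OPT_N$ be the optimal transferable welfare of the agents in $N$.

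\begin{lemma}\label{lem:leader}
\leavevmode
\begin{enumerate}
\item[(a)] Only the leader can find her solo offer acceptable. If $M'\le M/8$, her willingness to pay for it exceeds its price by at least $M/4$.
\item[(b)] Let $\rho\ge1$. Suppose that $T\ge(\OPT_N-M/20)/\rho$, and that $T\ge M/8$ if $M'\le M/8$. Then $T\ge\OPT/(15\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An agent in $N$ faces the price $2M$, which exceeds her willingness to pay for any outcome. The leader faces the price $2M'$ and is willing to pay at least $M/2$. This proves (a). For (b), note that $\OPT\le\OPT_N+M$. If $M'>M/8$ then $\OPT_N>M/8$, so $\OPT\le9\OPT_N$ and $\rho T\ge\frac35\OPT_N$. Otherwise $\OPT\le\rho T+\frac{21}{20}M\le\rho T+9T$.
\end{proof}

\section{An Optimal Mechanism for General Preferences}
\label{sec:random}

\begin{theorem}\label{thm:random}
For every outcome space $X$ there is a universally truthful mechanism that is an $O(\log n/\log\log n)$-approximation to transferable welfare and has expected revenue at least $(\OPT-2M)/O(\log n)$.
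\end{theorem}

In Appendix~\ref{sec:examples} we show that both bounds are tight.

\subsection{The Mechanism}

Let $m=\lceil2\log_2n\rceil+20$, $\Lambda=\sqrt m$, $\eps=2^{-m}$ and $\gamma=1/4$. With probability $1/2$ the mechanism makes only the solo offers. Otherwise it labels the agents independently, as follows.
\begin{itemize}
\item With probability $1/2$, agent $j$ is a \emph{proxy}. Her score is $F_j(u)=W_j(u/e)$.
\item Otherwise she gets a uniformly random price $p_j\in\{2^{-k}:0\le k<m\}$ and a uniformly random $s_j\in[1,2]$. Her score is
\[
F_j(u)=\Lambda p_j\ln^+(u/\tau_j),\qquad\tau_j=(1-\eps)\,c_j(p_j)/s_j .
\]
\end{itemize}
Proxies receive nothing and pay nothing. A priced agent $i$ may pay $p_i$ for any allocation
\[
s_i\,\gamma\,e^{-H_i(x)/(\Lambda p_i)}\,x_i,\qquad x\in X .
\]
The best of these has value $s_iV_i(\Lambda p_i)$. In both branches an agent buys exactly when her best option is acceptable. The parameters $s_j$ and $\eps$ serve only to handle ties.

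For each outcome of the coins, the offer to $i$ is independent of her report, so the mechanism is universally truthful. The solo branch is feasible by Lemma~\ref{lem:leader}(a). If a priced agent buys, then $V_i(\Lambda p_i)\ge c_i(p_i)/s_i>\tau_i$. By Lemma~\ref{lem:offer}(b), the score maximizer $x^*$ of her market is then a best choice for her, and we select it. She receives $\frac12\lambda_ix_i^*$ for some $\lambda_i\in[0,1]$. The overall outcome is the average of two feasible outcomes, one for each market, and so it is feasible.

\subsection{Transferable Welfare and Revenue}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Normalize $M=1$, so that no agent is willing to pay more than $1$. Condition on the second branch, and let $T$ and $R$ be the expected transferable welfare and revenue from the agents in $N$. Purchases are acceptable, so $R\le T$. Let $y$ maximize $\sum_{j\in N}W_j(u_j(y)/e)$, and call the maximum $\Psi$. By concavity, $\Psi\ge\OPT_N/(4e)$. For $i\in N$ let $b_i$ be the score that $i$ would have at the score maximizer if she were a proxy. It is a function of the labels of the others.

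We first show that the proxies do well unless revenue is high. Call a priced agent \emph{active} if $u_i(x^*)>\tau_i$, and consider moving from $x^*$ to $(x^*+y)/2$. An active agent keeps at least half of her value, so her score falls by at most $\Lambda p_i\ln2$. Other priced agents have no score to lose. The score of a proxy is concave. Since $x^*$ is optimal,
\[
\sum_{j\text{ proxy}}F_j(u_j(y))\ \le\sum_{j\text{ proxy}}F_j(u_j(x^*))+2\Lambda\sum_{i\text{ active}}p_i .
\]
By Lemma~\ref{lem:offer}(b), an active agent has $V_i(\Lambda p_i)\ge\tau_i$. If she does not buy, then $(1-\eps)z\le s_i<z$ for $z=c_i(p_i)/V_i(\Lambda p_i)$. As $z$ is independent of $s_i$, this has probability at most $4\eps$. Taking expectations and multiplying by $2$ gives
\begin{equation}\label{eq:dichotomy}
\Psi\ \le\ \sum_{i\in N}\E[b_i]+4\Lambda R+16\Lambda\eps n .
\end{equation}

Next we show that an agent who would do well as a proxy also does well at many prices. Fix the labels of the others, and suppose that $b_i\ge2\Lambda\eps$. The interval $[b_i/\Lambda,b_i]$ then contains at least $\lfloor\log_2\Lambda\rfloor$ of the possible prices, one of which is at least $b_i/2$. Let $p$ be any price in this interval, and let $u^*$ be the scaled value of $i$ at the score maximizer when she is a proxy. Lemma~\ref{lem:offer}(a), applied with her proxy score, gives
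\[
V_i(\Lambda p)\ge u^*e^{-b_i/(\Lambda p)}\ge u^*/e .
\]
At price $p$ her willingness to pay for the offer is thus at least $W_i(u^*/e)=b_i\ge p$, and she buys. Each price has probability $1/(2m)$. Writing $S=\sum_{i\in N}\E[b_i]-2\Lambda\eps n$, we obtain
\[
T\ge\frac{\lfloor\log_2\Lambda\rfloor}{2m}\,S\qquad\text{and}\qquad R\ge\frac{S}{4m}.
\]

Our choice of $m$ ensures that $18\Lambda\eps n\le1/(80e)$. Combining these bounds with \eqref{eq:dichotomy} yields
\[
\frac{\OPT_N-1/20}{4e}\ \le\ S+4\Lambda R\ \le\ \min\left\{\Big(\frac{2m}{\lfloor\log_2\Lambda\rfloor}+4\Lambda\Big)T,\ (4m+4\Lambda)R\right\}.
\]
The coefficient of $T$ is $O(\log n/\log\log n)$, and that of $R$ is $O(\log n)$. The revenue bound follows from $\OPT_N\ge\OPT-1$. The welfare bound follows from Lemma~\ref{lem:leader}, since the solo branch contributes at least $M/8$ in expectation when $M'\le M/8$.
\end{proof}

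\section{A Deterministic Mechanism}
\label{sec:det}

We now remove the coins, so that the mechanism applies to agents who care only about expected spending.

\begin{theorem}\label{thm:det}
For every outcome space $X$ there is a deterministic truthful mechanism that is an $O(\log^5n)$-approximation to transferable welfare whenever all preferences are normal.
\end{theorem}

Our strategy is to give every label profile a share of the supply equal to its probability, and to let each agent pay one price for access to a set of profiles. Two things can go wrong. First, an agent who has paid may also take allocations in profiles where the score maximizer does not serve her, and these need not be feasible. We prevent this by making each added profile dilute her whole allocation. Second, competition may leave her almost no surplus, so that she declines or prefers a cheap option of negligible value. We prevent this by making the proxy scores slightly more concave, and by giving paying agents a slightly larger weight than proxies.

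\subsection{The Mechanism}

Let $L=\max\{\ln n,L_0\}$ for a sufficiently large absolute constant $L_0$. Asymptotic notation in this section refers to $L\to\infty$ and is uniform over instances. Set
\[
\delta=1/L,\qquad\theta=L^{-3},\qquad\gamma=\theta\delta/2,\qquad Q=\{e^{-k/\sqrt L}:k=0,1,\dots,\lfloor4L^{3/2}\rfloor\}.
\]
The label $t_j$ of agent $j$ is either \emph{proxy} or a \emph{level} $q\in Q$. Let $\mu$ be the product distribution in which each level has probability $\theta$. An agent is then a proxy with probability $1-\eta$, where $\eta=\theta|Q|=o(\delta)$. The scores are
\[
F_j(u)=\begin{cases}W_j(u/e)^{1-\delta}&\text{if $j$ is a proxy},\\[2pt]
\omega(q)\ln^+\big(u/\tau_j(q)\big)&\text{if }t_j=q,\end{cases}
\qquad
\begin{aligned}\omega(q)&=(1+10\delta)\,q^{1-\delta},\\ \tau_j(q)&=8\,c_j(q/8).\end{aligned}
\]
For a label profile $t$, let $x(t)$ be the score maximizer and let $H_i^t$ be the harm function of $i$, which depends only on $t_{-i}$ and the reports of the others. If $t_i\in Q$, let $V_i^t$ denote $V_i(\omega(t_i))$ for this harm function.

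The menu of agent $i$ contains the option of getting nothing for free, her solo offer, and the following options. She chooses a price $p\in Q$, a set $A$ of profiles in which $t_i$ is a level with $t_i\le8p$, and an outcome $z(t)\in X$ for each $t\in A$. She pays $p$ and receives
\begin{equation}\label{eq:menu}
\frac{\gamma p}{\delta p+\sum_{t\in A}\mu(t_{-i})\,t_i}\ \sum_{t\in A}\mu(t_{-i})\,e^{-H_i^t(z(t))/\omega(t_i)}\,z_i(t).
\end{equation}
The best value she can get in this way at price $p$ is $p\cdot r_i(p)$, where
\[
r_i(p)=\max_A\ \frac{\sum_{t\in A}\mu(t_{-i})\,V_i^t}{\delta p+\sum_{t\in A}\mu(t_{-i})\,t_i}.
\]
The mechanism selects her most preferred pair among $(0,0)$, her best solo offer, and the finitely many pairs $(p\,r_i(p),p)$. Her menu is independent of her report, so the mechanism is truthful.

\begin{claim}\label{claim:feasible}
The selected pairs can be implemented by a feasible outcome.
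\end{claim}
\begin{proof}
Suppose that agent $i$ is assigned $(pr,p)$ with $r=r_i(p)$. By the definition of $r$, the maximum of $\sum_{t\in A}\mu(t_{-i})(V_i^t-rt_i)$ over allowed sets $A$ equals $r\delta p$. This maximum is attained by the set $A^*$ of allowed profiles with $V_i^t>rt_i$. So $A^*$ attains the ratio $r$, and we use it.

The selected pair is acceptable, so $r\ge c_i(p)/p$. For $t\in A^*$ we have $t_i/8\le p$, and hence
\[
V_i^t>t_i\,\frac{c_i(p)}p\ge t_i\,\frac{c_i(t_i/8)}{t_i/8}=\tau_i(t_i).
\]
By Lemma~\ref{lem:offer}(b) we may take $z(t)=x(t)$. The leading factor in \eqref{eq:menu} is at most $\gamma/\delta=\theta/2$, and $\theta\mu(t_{-i})=\mu(t)$. Her allocation therefore has the form
\[
\tfrac12\sum_t\mu(t)\,\lambda_i(t)\,x_i(t),\qquad\lambda_i(t)\in[0,1].
\]
The outcomes $x(t)$ are common to all agents in $N$, and none of these agents takes her solo offer. Together they receive half of a feasible outcome. The leader receives half of another feasible outcome, either in the same way or through her solo offer. The claim follows from convexity of $X$.
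\end{proof}

\subsection{Stability Across Label Profiles}

Normalize $M=1$ and consider the market $N$. Write $u_i(t)=u_i(x(t))$, and define
\[
\Psi=\max_{x\in X}\sum_{j\in N}W_j(u_j(x)/e)^{1-\delta},\qquad b_i=W_i\big(\E_{t\sim\mu}[u_i(t)]/e\big).
\]
The average of the outcomes $x(t)$ is feasible, so $\sum_{i\in N}b_i^{1-\delta}\le\Psi$. Let $\pi_i$ be the probability that $i$ is a proxy and $W_i(u_i(t)/e)\notin[b_i/2,2b_i]$. Call agent $i$ \emph{steady} if $b_i>0$ and $\pi_i\le1/4$.

\begin{claim}\label{claim:steady}
The steady agents satisfy $\sum_ib_i^{1-\delta}\ge\Psi/2$.
\end{claim}
\begin{proof}
Logarithmic scores are unbounded, so we first truncate them. Let $G_i(t)$ be the score of $i$ at $x(t)$ if she is a proxy. If she has level $q$, let $G_i(t)$ be the minimum of that score and $2\omega(q)\ln L$.

Let $y$ attain $\Psi$, and compare $x(t)$ with $(1-\delta^2)y+\delta^2x(t)$. At the latter outcome each proxy has at least $1-\delta^2$ times her score at $y$. Each other agent keeps at least a $\delta^2$ fraction of her value, so she loses at most $G_i(t)$ of her score. Since $x(t)$ is optimal, $\sum_iG_i(t)$ is at least $1-\delta^2$ times the total score of the proxies at $y$. Taking expectations,
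\begin{equation}\label{eq:lower}
\sum_{i\in N}\E[G_i]\ge(1-\delta^2)(1-\eta)\Psi=(1-o(\delta))\Psi .
\end{equation}

We next show that every $i\in N$ satisfies
\begin{equation}\label{eq:upper}
\E[G_i]\le\big(1+o(\delta)-\delta\pi_i/7\big)\,b_i^{1-\delta}.
\end{equation}
Write $b=b_i$. If $b=0$ then $u_i(t)=0$ for all $t$, and both sides vanish. Otherwise let $a(u)$ be a supporting line of the concave function $W_i(u/e)$ at the point $\E[u_i(t)]$. It is nondecreasing, and $0\le a(0)\le b$. Define
\[
\ell(u)=b^{1-\delta}\big(\delta+(1-\delta)\,a(u)/b\big).
\]
This function is affine and nonnegative on $u\ge0$, and $\E[\ell(u_i(t))]=b^{1-\delta}$. We compare $G_i(t)$ with $\ell(u)$ at $u=u_i(t)$.

\medskip\noindent
{\bf Case 1:} $i$ is a proxy. With $s=W_i(u/e)/b$ we have
\[
\ell(u)-G_i(t)\ge b^{1-\delta}g(s),\qquad g(s)=\delta+(1-\delta)s-s^{1-\delta}.
\]
The function $g$ is convex with minimum $g(1)=0$. As $\delta\to0$, the ratio $g(s)/\delta$ tends to $1-s+s\ln s$, which exceeds $1/7$ at $s=1/2$ and at $s=2$. Hence $g(s)\ge\delta/7$ outside $[1/2,2]$.

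\medskip\noindent
{\bf Case 2:} $t_i=q\ge8Lb$. We show that $G_i(t)\le\ell(u)$. This is clear if $\tau=\tau_i(q)$ is infinite. Otherwise $a(e\tau/8)\ge W_i(c_i(q/8))\ge q/8$, while $a(0)\le b\le\delta q/8$. So the slope of $a$ is at least $(1-\delta)q/(e\tau)$. Using $(q/b)^\delta\ge1+\delta\ln L$,
\[
\ell(u)\ \ge\ (1-\delta)^2\Big(\frac qb\Big)^{\delta}q^{1-\delta}\,\frac u{e\tau}\ \ge\ \omega(q)\,\frac u{e\tau}\ \ge\ \omega(q)\ln^+\frac u\tau .
\]

\noindent
{\bf Case 3:} $t_i=q<8Lb$. Summing a geometric series, these levels contribute to $\E[G_i]$ at most
\[
\theta\sum_{q\in Q,\ q<8Lb}2\,\omega(q)\ln L=O\big(\theta\sqrt L\,(Lb)^{1-\delta}\ln L\big)=o(\delta)\,b^{1-\delta}.
\]

The three cases give \eqref{eq:upper}. Now sum \eqref{eq:upper} over $i$, and use \eqref{eq:lower} and $\sum_ib_i^{1-\delta}\le\Psi$. We obtain $\sum_ib_i^{1-\delta}\ge(1-o(1))\Psi$ and $\sum_i\pi_ib_i^{1-\delta}=o(1)\Psi$. The agents with $\pi_i>1/4$ therefore contribute only $o(1)\Psi$, as required.
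\end{proof}

\subsection{Transferable Welfare}

\begin{claim}\label{claim:surplus}
If agent $i$ is steady and $b_i\ge e^{-3L}$, then some $p\in Q$ satisfies $W_i(p\,r_i(p))-p\ge\delta b_i$.
\end{claim}
\begin{proof}
Write $b=b_i\le1$ and $\kappa=c_i(b/2)/(b/2)$, and choose $p\in Q\cap[b/4,b/3]$. Let $S$ be the set of $t_{-i}$ for which $i$, as a proxy, has a scaled value $u$ with $W_i(u/e)\in[b/2,2b]$. Since she is steady, $\mu(S)\ge1/2$.

Fix $t_{-i}\in S$ and let $w=W_i(u/e)\le1$, so that $u\ge e\,c_i(w)\ge e\kappa w$. Choose $q\in Q$ such that $s=w/q$ lies in $[1,e^{1/\sqrt L}]$. Then $p\le q\le8p$. Let $t=(q,t_{-i})$. Lemma~\ref{lem:offer}(a), applied with her proxy score, gives
\[
\frac{V_i^t}q\ \ge\ \frac uq\,\exp\Big(-\frac{w^{1-\delta}}{\omega(q)}\Big)\ \ge\ \kappa\,s\,\exp\Big(1-\frac s{1+10\delta}\Big).
\]
We have $\ln s+1-s\ge-(s-1)^2/2\ge-\delta$ and $s-s/(1+10\delta)\ge9\delta$. Hence $V_i^t\ge(1+8\delta)\kappa q$.

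Let $A$ consist of these profiles $t$, one for each element of $S$. Then $D=\sum_{t\in A}\mu(t_{-i})t_i$ is at least $p/2$, and so
\[
r_i(p)\ \ge\ \frac{(1+8\delta)\kappa D}{\delta p+D}\ \ge\ \frac{1+8\delta}{1+2\delta}\,\kappa\ \ge\ (1+5\delta)\kappa .
\]
Put $p'=(1+5\delta)p\le b/2$. Then $p\,r_i(p)\ge\kappa p'\ge c_i(p')$. Her willingness to pay thus exceeds $p$ by at least $5\delta p\ge\delta b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We have shown that the mechanism is truthful and feasible. An agent as in Claim~\ref{claim:surplus} weakly prefers her selected pair to the acceptable pair found there. By normality she contributes at least $\delta b_i\ge\delta e^{-3}b_i^{1-\delta}$ to the transferable welfare. The agents with $b_i<e^{-3L}$ have $\sum_ib_i^{1-\delta}\le ne^{3-3L}\le e^{3-2L}$. No willingness to pay exceeds $1$, so concavity gives $\Psi\ge(\gamma/e)\OPT_N$. By Claim~\ref{claim:steady}, the transferable welfare is at least
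\[
\delta e^{-3}\Big(\frac\gamma{2e}\,\OPT_N-e^{3-2L}\Big)\ \ge\ \frac{\OPT_N-1/20}{4e^4L^5}.
\]
If $M'\le M/8$, then normality and Lemma~\ref{lem:leader}(a) show that the leader contributes at least $M/4$. Lemma~\ref{lem:leader}(b) completes the proof.
\end{proof}

\section{Application: Sponsored Search Advertising}

To illustrate our results, consider a platform that sells a day of impressions. Each impression has one of finitely many types, which determines its keyword and the click rate of each ad in each position. For each impression the platform chooses a page layout, and it can always leave a slot blank. Let $x_{ij}$ be the expected number of clicks that advertiser $i$ receives on keyword $j$, and let $v_{ij}$ be her private value per click. The achievable vectors $x$ form an outcome space as in our model. Layouts can create complementarities, as when one large ad competes with several small ones. Example~\ref{ex:vcg} shows that VCG equilibria can then lose almost all transferable welfare.

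Advertisers judge value and spending in aggregate over the day, so the platform cannot obtain truthfulness by drawing a fresh truthful auction for each impression. It can announce the coins of Theorem~\ref{thm:random} at the start of the day, provided that advertisers evaluate each day separately. If they also average across days, Theorem~\ref{thm:det} applies. In either case each advertiser has a dominant strategy: to report her values per click, her budget, her ROI target and her cost of money, whether she maximizes profit or value.

\appendix
\section{Examples}
\label{sec:examples}

\subsection{Tightness of Approximation for Transferable Welfare}

\begin{theorem}
For a single divisible good, every universally truthful mechanism for general preferences has approximation ratio $\Omega(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Let $J$ be the largest integer with $J^J\le n$, so that $J=\Theta(\log n/\log\log n)$, and assume $J\ge4$. There are $nJ$ units of the good. Independently, each agent has type $k\in\{1,\dots,J\}$ with probability $J^{-k}$, and otherwise has no value for the good.

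An agent of type $k$ has value $1$ per unit and $W(u)=\min\{u,J^k\}$. She wants to be served as cheaply as possible. That is, she ranks the acceptable pairs with $u>0$ by lower payment first and by higher value second. She strictly prefers all of them to $(0,0)$, and ranks the unacceptable pairs last. These preferences satisfy our assumptions, although they are not normal.

Fix a deterministic truthful mechanism, an agent, and the types of the others. We claim that all of her types $k$ that receive positive value receive the same pair. Among the pairs they receive, let $(u,p)$ have the lowest payment, and subject to that the highest value. Suppose that type $k$ receives $(u',p')$ with $u'>0$. Then $p\le p'\le J^k$ and $p\le u$, so $(u,p)$ is acceptable to type $k$. Truthfulness forces $(u',p')=(u,p)$.

If some type is served, let $k_0$ be the lowest one. The agent's expected consumption is at least $uJ^{-k_0}$, and her expected willingness to pay is at most
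\[
J^{-k_0}\cdot J^{k_0}+u\sum_{k>k_0}J^{-k}\ \le\ 1+\frac2J\cdot uJ^{-k_0}.
\]
So in all cases her expected willingness to pay is at most $1$ plus $2/J$ times her expected consumption. Total consumption is at most $nJ$. Averaging over the types of the others and summing over agents, the expected transferable welfare is at most $3n$. The same bound holds for any distribution over such mechanisms.

On the other hand, $\OPT=\min\{nJ,Z\}$, where $Z$ is the sum of the realized budgets $J^k$. The mean of $Z$ is $nJ$, and its variance is at most $n\sum_kJ^k\le2n^2$. By Chebyshev's inequality, $\Pr[Z<nJ/2]\le8/J^2\le1/2$. Hence $\E[\OPT]\ge nJ/4$, and the approximation ratio is at least $J/12$.
\end{proof}

\subsection{Tightness of Approximation for Revenue}

The standard equal-revenue example shows that the revenue bound of Theorem~\ref{thm:random} is tight, even for quasi-linear agents and unlimited supply. Let $J=\lfloor\log_2n\rfloor$. Each agent wants one unit. Independently, she has value $2^k$ with probability $2^{-k}$ for $k=1,\dots,J$, and value $0$ otherwise. No posted price earns more than $2$ from her in expectation, so neither does any truthful mechanism \citep{Myerson}. Expected revenue is thus at most $2n$, while $\E[\OPT-2M]\ge n(J-2)$.

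\end{document}
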